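\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\hat{\mathcal L}}
\newcommand{\Pm}{\mathbb P_m}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\begin{document}
\title[Sharp pointwise approximations]{Sharp pointwise approximations for invariant densities of maps with a neutral fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahsoun, Bose and Duan approximated the invariant density of an interval map with a neutral fixed point of order $\alpha\in(0,1)$ by an Ulam-type scheme with $m$ cells, with error $O(x^{-1-\alpha}\ln m/m)$ at $x$. We find the true rate of their scheme. For every $\alpha>0$ the \emph{relative} error on $(0,1]$ is at most $C^*(1+\omega(1/m)\ln m)/m$, where $C^*$ is explicit and $\omega$ is a modulus of continuity of the second derivative. Both terms are sharp. For smooth maps with increasing branches and $\alpha<1$, the error at all but two points is $m^{\alpha-2}$ times a quantity with an explicit limit. A graded partition and a correction with $O(m)$ terms reduce the relative error to $O(\omega(1/m)/m)$. This is $o(1/m)$ with no additional hypothesis, and $O(m^{-2})$ for smooth maps.
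\end{abstract}
\maketitle

\section{Introduction}
An Ulam-type scheme replaces a transfer operator by a finite Markov operator, whose fixed point approximates the invariant density. With $m$ cells, perturbation arguments typically give an error $O(\ln m/m)$. For the piecewise constant scheme and Lasota--Yorke maps, Bose and Murray \cite{BM} showed that this $L^1$ rate cannot be improved in general. A piecewise linear scheme was introduced by Ding and Li \cite{DL}; first order rates for it, for uniformly expanding maps with smooth densities, go back to \cite{CDL,DL2}. Bahsoun and Bose \cite{BB} proved the uniform rate $\ln m/m$ for piecewise $C^2$ Markov maps, and observed that their argument cannot give $1/m$ without more regularity. For maps with a neutral fixed point, $L^1$ approximations were obtained in \cite{Mu,GN}.

\bigskip

Pointwise approximations for such maps, which are needed in the study of rare events, are due to Bahsoun, Bose and Duan \cite{BBD}. They discretize a first return map by the scheme of \cite{DL} and pull the result back to a function $f_m$ on $(0,1]$. If $T(x)\approx x+x^{1+\alpha}$ near $0$, with $0<\alpha<1$, their main theorem states that the invariant density $f^*$ satisfies
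\begin{equation}\label{old}
\|f^*-f_m\|_{\mathcal B}:=\sup_{0<x\le1}x^{1+\alpha}|f^*(x)-f_m(x)|\le C\,\frac{\ln m}{m}.
\end{equation}
Later work has used other discretizations and more smoothness. Nisoli and Taylor-Crush \cite{NT} obtain rigorous $L^1$ approximations by Chebyshev interpolation. Wormell \cite{W} and Korepanov, Wei and Wormell \cite{KWW} use Abel functions, and also treat $\alpha\ge1$. The latter methods are far faster than Ulam-type schemes, but they need analytic branches. For the piecewise $C^2$ maps of \cite{BBD}, we know of no bound better than \eqref{old}.

\bigskip

Three effects make up the error, and \eqref{old} does not distinguish them. The discretization creates boundary layers at the two ends of the inducing interval. One of these layers lies where the return time is unbounded, so it changes the normalizing constant. Finally, oscillations of $T''$ at the scale of the mesh can add up along the tree of preimages of a point.

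\bigskip

In this note we separate these effects and find the size of each. Theorem \ref{main} bounds the relative error, so it replaces the weight $x^{1+\alpha}$ by the optimal weight $x^\alpha$, and it holds for all $\alpha>0$. Its rate is always $o(\ln m/m)$, and it is $O(1/m)$ under a logarithmic modulus of continuity. Theorem \ref{point} shows that $1/m$ is attained, and that at a given point the rate for smooth maps is $m^{\alpha-2}$, with an explicit constant. Theorem \ref{lower} shows that the logarithmic term is attained for every modulus of continuity. In particular, no rate faster than $\ln m/m$ is valid for $f_m$ throughout the class of \cite{BBD}. Nevertheless, Theorem \ref{corrected} removes the logarithm for that whole class, by a finite correction of the computed density.

\bigskip

Section \ref{prelim} describes the expanding system and its discretization. Section \ref{results} introduces the maps with a neutral fixed point and states the results. The proofs are in section \ref{proofs}, and section \ref{algo} turns Theorem \ref{main} into an algorithm.

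\section{Preliminaries}\label{prelim}
\subsection{A piecewise expanding system}\label{expanding}
Let $\Delta$ be a closed interval of length $|\Delta|\le1$, with normalized Lebesgue measure $\hat\lambda$. Means and densities on $\Delta$ refer to $\hat\lambda$. Let $Z_1,Z_2,\dots$ be closed intervals with disjoint interiors which cover $\Delta$ up to a null set. We consider a map $\hat T$ whose inverse branches are $C^2$ diffeomorphisms $v_n:\Delta\to Z_n$ with
\begin{equation}\label{adler}
|v_n'|\le\gamma<1,\qquad |v_n''|\le D|v_n'|.
\end{equation}
The second inequality is the distortion bound $|\hat T''|/(\hat T')^2\le D$. Put
$$a=1+\frac{2D}{1-\gamma},\qquad K=e^a .$$
For a word $w=w_1\dots w_k$ of length $|w|=k\ge0$, let $v_w=v_{w_1}\circ\dots\circ v_{w_k}$, $Z_w=v_w(\Delta)$ and $\hl_wg=|v_w'|\,g\circ v_w$. The transfer operator of $\hat T$ is $\hl=\sum_n\hl_n$. The chain rule gives
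\begin{equation}\label{dist}
|v_w'|\le\gamma^{|w|},\qquad |v_w''|\le\tfrac a2|v_w'|,\qquad K^{-1}\hat\lambda(Z_w)\le|v_w'|\le K\hat\lambda(Z_w).
\end{equation}
Our rates are expressed through
\begin{equation}\label{omega}
\omega(t)=t+\sup_{|x-y|\le t}\sum_n|v_n''(x)-v_n''(y)|,\qquad
\eps_m=\omega(1/m)\,\frac{\ln m}{m}.
\end{equation}
The function $\omega$ is increasing and subadditive. Each $v_n''$ is continuous and $\sum_n\|v_n''\|_\infty\le DK$. Hence $\omega(t)\to0$ as $t\to0$, with no further assumption.

\subsection{Markov discretization}
Divide $\Delta$ into cells $I_i=[t_{i-1},t_i]$ of lengths $h_i$, $1\le i\le m$. We use two partitions:
$$\text{\emph{uniform}: } h_i=h:=\frac{|\Delta|}m,\qquad\quad
\text{\emph{graded}: } h_i=|\Delta|\,\frac{6\,i(m+1-i)}{m(m+1)(m+2)}.$$
Set $I_0=I_{m+1}=\emptyset$, $h_0=h_{m+1}=0$ and $I_i^*=I_{i-1}\cup I_i\cup I_{i+1}$. Both partitions satisfy
\begin{equation}\label{mesh}
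h_i\le\frac{3|\Delta|}{2m},\qquad h_{i-1}+h_{i+1}\le2h_i\qquad(1\le i\le m).
\end{equation}
Let $\psi_j$ be the hat function equal to $1$ at $t_j$ and to $0$ at the other nodes. Define
$$Q_mg=\sum_{j=0}^m\Big(\frac1{h_j+h_{j+1}}\int_{I_j\cup I_{j+1}}g\,dx\Big)\psi_j,\qquad \Pm=Q_m\hl .$$
The operator $Q_m$ is positive, fixes constants and preserves integrals. For the uniform partition, $\Pm$ is exactly the operator of \cite{DL,BBD}. From now on
$$m\ge m_0:=23a/(1-\gamma).$$
By Lemma \ref{contract} below, $\hl$ and $\Pm$ have unique Lipschitz fixed densities $\hat f$ and $\hat f_m$, and $\hat f\in C^1(\Delta)$.

\section{Sharp approximations for maps with a neutral fixed point}\label{results}
\subsection{The non-uniformly expanding system}\label{non}
Let $T:[0,1]\to[0,1]$ have two monotone branches, $T_1$ on $[0,x_0)$ and $T_2$ on $\Delta=[x_0,1]$. We assume the following.
\begin{itemize}
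\item $T_1$ extends to a $C^1$ map of $[0,x_0]$ onto $[0,1]$ which is $C^2$ on $(0,x_0]$, and $T_1'>1$ on $(0,x_0)$.
\item $T_2$ is a $C^2$ map of $\Delta$ onto $[0,1]$, and $|T_2'|\ge\beta>1$.
\item $T_1(x)=x+bx^{1+\alpha}(1+o(1))$ as $x\to0$, for some $\alpha>0$ and $b>0$.
\item The first return map to $\Delta$ satisfies the distortion bound in \eqref{adler}.
\end{itemize}
In \cite{BBD} it is also required that $\alpha<1$, $b=1$, and that the $o(1)$ term be nondecreasing. The distortion bound is quoted there as known and is used in the proof of \eqref{old}; we list it as an assumption.

By a \emph{modulus} we mean a concave nondecreasing function $\Omega:(0,\infty)\to(0,\infty)$ with $\Omega(0+)=0$. Lemma \ref{smooth} shows that the distortion bound holds, with $\omega=O(\Omega)$, whenever
\begin{equation}\label{reg}
\begin{gathered}
T_2''\ \text{ and }\ s\mapsto e^{(1-\alpha)s}\,T_1''(e^s)\ \text{ are bounded}\\
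\text{and have modulus of continuity } O(\Omega).
\end{gathered}
\end{equation}
We call $T$ \emph{smooth} if \eqref{reg} holds with $\Omega(t)=t$. An example is the map of \cite{LSV}:
\begin{equation}\label{lsv}
x_0=\tfrac12,\qquad T_1(x)=x+2^\alpha x^{1+\alpha},\qquad T_2(x)=2x-1 .
\end{equation}

\subsection{Strategy and the statement of the main results}
We proceed as follows.
\begin{enumerate}
\item The pullback from $\Delta$ to $(0,1]$ is a positive operator, so it does not enlarge relative errors. It is therefore enough to work on $\Delta$.
\item We split $Q_m\hat f-\hat f$ into two boundary layers and a remainder of size $\omega(1/m)/m$. Only the remainder is multiplied by $\ln m$.
\item We follow the boundary layers under $\Pm$ and integrate them against the return time.
\item The logarithm comes from the cylinders $Z_w$ which are longer than the mesh. We use these cylinders both to construct examples and to correct $\hat f_m$.
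\end{enumerate}

\subsubsection{The induced system}
Write $u_i=T_i^{-1}$, $x_n=u_1^n(x_0)$ and $x_{-1}=1$. The first return map $\hat T$ has inverse branches $v_n=u_2\circ u_1^{n-1}$, and the return time $\tau$ equals $n$ on the interior of $Z_n=u_2[x_{n-1},x_{n-2}]$. Thus subsection \ref{expanding} applies with $\gamma=1/\beta$. For a bounded function $g$ on $\Delta$, put $Eg=g$ on $\Delta$ and
\begin{equation}\label{E}
Eg(x)=\sum_{n\ge1}|(u_2\circ u_1^{n-1})'(x)|\;g(u_2u_1^{n-1}x),\qquad 0<x<x_0 .
\end{equation}
If $\mathcal L_i$ is the transfer operator of $T_i$, then $E\hat f=\sum_{n\ge0}\mathcal L_1^n\mathcal L_2\hat f$. So $E\hat f$ is fixed by $\mathcal L_1+\mathcal L_2$. For $g\ge0$, a change of variables gives $\int_0^1Eg\,dx=\int_\Delta\tau g\,dx$. For a density $g$ set
$$c_\tau(g)=\Big(\int_\Delta\tau g\,dx\Big)^{-1}\ \text{ if }\alpha<1,\qquad c_\tau(g)=1\ \text{ if }\alpha\ge1 .$$
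The invariant density of $T$ is $f^*=c_\tau(\hat f)E\hat f$. It is a probability density if $\alpha<1$, and has infinite integral if $\alpha\ge1$. In both cases $f^*(x)\asymp x^{-\alpha}$; see Lemma \ref{pull}.

\subsubsection{The approximate density and the main results}
As in \cite{BBD}, set\footnote{In \cite{BBD} the integral defining $c_\tau$ is taken with respect to $\hat\lambda$. This multiplies $f^*$ and $f_m$ by the same constant.}
$$f_m=c_\tau(\hat f_m)\,E\hat f_m .$$

\begin{theorem}\label{main}
Let $\alpha>0$ and $C^*=800\,a^2K^8/(1-\gamma)^2$. For $m\ge m_0$,
$$\sup_{0<x\le1}\Big|\frac{f_m(x)}{f^*(x)}-1\Big|\le
\begin{cases}
C^*\,\dfrac{1+\omega(1/m)\ln m}{m}&\text{for the uniform partition},\\[2ex]
C^*\,\dfrac{\omega(1/m)\ln m}{m}&\text{for the graded partition}.
\end{cases}$$
\end{theorem}

Since $f^*(x)\asymp x^{-\alpha}$ and $\omega(0+)=0$, we obtain at once a strengthening of \eqref{old}.

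\begin{corollary}\label{co1}
For the uniform partition, $\sup_x x^\alpha|f_m(x)-f^*(x)|=o(\ln m/m)$. If $\omega(t)=O(1/|\ln t|)$ as $t\to0$, this supremum is $O(1/m)$.
\end{corollary}

The next theorem locates the error. Let $d(x)$ be the distance from $x$ to $\{0,x_0,1\}$. Derivatives of $f^*$ at $x_0$ and $1$ are taken from inside $\Delta$.

\begin{theorem}\label{point}
Take the uniform partition, and let $\kappa_m=c_\tau(\hat f_m)/c_\tau(\hat f)-1$.
\begin{enumerate}
\item[(a)] Uniformly in $x\in(0,1]$,
$$\frac{f_m(x)}{f^*(x)}-1=\kappa_m+O\Big(\frac1{m(1+m\,d(x))}+\eps_m\Big).$$
Here $\kappa_m=0$ if $\alpha\ge1$, and $\kappa_m=O(m^{\alpha-2}+\eps_m)$ if $\alpha<1$.
\item[(b)] Suppose that $\alpha<1$, that $T_2$ is increasing, and that $\eps_m=o(m^{\alpha-2})$, as is the case for smooth maps. Then $m^{2-\alpha}(f_m-f^*)\to\kappa f^*$ locally uniformly on $(0,1)\setminus\{x_0\}$, where
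$$\kappa=-\frac{(f^*)'(x_0)\,|\Delta|^{2-\alpha}}{2\alpha(1-\alpha)(2-\alpha)\,b\,T_2'(x_0)^\alpha}.$$
\item[(c)] Suppose that $\omega(1/m)\ln m\to0$. If $(f^*)'(x_0)=(f^*)'(1)=0$, then $\sup|f_m/f^*-1|=o(1/m)$. Otherwise $\liminf_m m|f_m(z)-f^*(z)|>0$ for some $z\in\{x_0,1\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{colsv}
For the map \eqref{lsv} and the uniform partition, $\|f^*-f_m\|_{\mathcal B}\asymp1/m$. For large $m$, the function $x^s(f_m-f^*)$ is unbounded whenever $s<\alpha$. If $\alpha<1$ and $x\in(0,1)\setminus\{\frac12\}$, then
$$\lim_{m\to\infty}m^{2-\alpha}\big(f_m(x)-f^*(x)\big)=\frac{|(f^*)'(\frac12)|\;f^*(x)}{2^{3+\alpha}\alpha(1-\alpha)(2-\alpha)}>0 .$$
\end{corollary}

The logarithmic term is also sharp, for every modulus and at any prescribed points.

\begin{theorem}\label{lower}
Fix one of the two partitions. Let $\Omega$ be a modulus, let $S$ be a map as in subsection \ref{non} with $\omega=O(\Omega)$, and let $X\subset(0,1]$ be countable. There are $C^2$ diffeomorphisms $\Phi$ of $[0,1]$, arbitrarily $C^2$-close to the identity and equal to it outside $\Delta$, with the following property. The map $T=\Phi^{-1}\circ S$ is as in subsection \ref{non}, has $\omega=O(\Omega)$, and satisfies
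$$\limsup_{m\to\infty}\frac{m\,|f_m(x)-f^*(x)|}{\Omega(1/m)\ln m}>0\qquad\text{for every }x\in X.$$
\end{theorem}

\begin{corollary}\label{colog}
Let $0<\alpha<1$, $x\in(0,1]$ and $0<s_m\to0$. There is a map satisfying all the assumptions of \cite{BBD} for which $|f_m(x)-f^*(x)|$ is not $O(s_m\ln m/m)$.
\end{corollary}

So the logarithm can be removed for the whole class only by changing the approximation. Let $\mathcal H_m$ be the set of words $w$, including the empty word, with $\hat\lambda(Z_w)\ge1/m$. Define
\begin{equation}\label{sharp}
g_m=\hat f_m-\sum_{w\in\mathcal H_m}\hl_w(\hat f_m-\hl\hat f_m),\qquad
\hat f_m^\sharp=\frac{g_m}{\int g_m\,d\hat\lambda},
\end{equation}
and $f_m^\sharp=c_\tau(\hat f_m^\sharp)E\hat f_m^\sharp$. No further fixed point problem has to be solved.

\begin{theorem}\label{corrected}
Let $\alpha>0$. There are constants $C^\sharp$ and $m_1$, computable from $\gamma$ and $D$, such that for $m\ge m_1$ we have $\#\mathcal H_m\le C^\sharp m$ and
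$$\sup_{0<x\le1}\Big|\frac{f^\sharp_m(x)}{f^*(x)}-1\Big|\le
\begin{cases}
C^\sharp/m&\text{for the uniform partition},\\
C^\sharp\,\omega(1/m)/m&\text{for the graded partition}.
\end{cases}$$
The last bound is $o(1/m)$ for every map of subsection \ref{non}, and $O(m^{-2})$ for smooth maps.
\end{theorem}

\begin{remark}
Theorem \ref{lower} gives sharpness within each regularity class. We do not know whether the term $\eps_m$ can be attained at almost every point by a single map, or whether it is attained by a given analytic map. We do not claim a matching lower bound for Theorem \ref{corrected}.
\end{remark}

\section{Proofs}\label{proofs}
Throughout this section,
$$A=\frac{4K}{1-\gamma},\qquad\theta=1-\frac1A,\qquad N=\lceil3A\ln m\rceil\le4A\ln m,$$
so that $\theta^N\le m^{-3}$. We write $e_m=\hat f_m-\hat f$. The letter $C$ denotes constants independent of $m$.

\subsection{Technical lemmas}
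We begin with two properties of $Q_m$. Let $g$ be Lipschitz, and put $t_{-1}=t_0$ and $t_{m+1}=t_m$. Then $Q_mg(t_j)=\int_0^1g(y_j(s))\,ds$, where $y_j(s)=(1-s)t_{j-1}+st_{j+1}$. We have $y_i(s)-y_{i-1}(s)=(1-s)h_{i-1}+sh_{i+1}\ge0$, and by \eqref{mesh} its average over $s$ is at most $h_i$. Therefore, with $V$ denoting variation on $\Delta$,
\begin{equation}\label{Q}
\Lip(Q_mg|_{I_i})\le\Lip(g|_{I_i^*}),\qquad V(Q_mg)\le V(g).
\end{equation}
The first lemma is a standard coupling argument; compare \cite{KKM}.

\begin{lemma}\label{contract}
Let $P$ be $\hl$ or $\Pm$. Then $\|P^n\|_{L^\infty\to L^\infty}\le K$. If $g$ is Lipschitz with mean zero, then
\begin{equation}\label{decay}
\|P^ng\|_\infty\le2K\theta^n\Lip g,\qquad \Lip(P^ng)\le4aK\theta^n\Lip g,
\end{equation}
and hence $g=\sum_{n\ge0}P^n(g-Pg)$. The operator $P$ has a unique Lipschitz fixed density. It takes values in $[K^{-1},K]$ and has Lipschitz constant at most $aK$. Moreover $\hat f\in C^1$.
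\end{lemma}
\begin{proof}
Let $\mathcal C_t$ be the cone of positive Lipschitz functions with $|g'|\le tg$ almost everywhere. An element of $\mathcal C_a$ with mean $s$ takes values in $[s/K,Ks]$. By \eqref{adler}, $\hl\mathcal C_a\subset\mathcal C_{\gamma a+D}\subset\mathcal C_{(1+\gamma)a/2}$. By \eqref{Q} and $|I_i^*|\le9/(2m)$, the operator $Q_m$ multiplies a cone parameter $t\le a$ by at most
$$e^{9a/(2m)}\le e^{(1-\gamma)/5}\le1+(1-\gamma)/4 .$$
Thus $P\mathcal C_a\subset\mathcal C_{\sigma a}$, where $\sigma=(3+\gamma)/4$. In particular $P^n1\le K$, which proves the first claim.

Let $g\in\mathcal C_a$ have mean $s$. Since $s/A=(1-\sigma)s/K$, we have $Pg-s/A\ge\sigma Pg$. So $Pg-s/A$ lies in $\mathcal C_a$ and has mean $\theta s$. Now let $g$ have mean zero and $\ell=\Lip g>0$. Then $g=(g+2\ell)-2\ell$ is a difference of two elements of $\mathcal C_a$ with mean $2\ell$. By induction, $P^ng$ is a difference of two elements of $\mathcal C_a$ with mean $2\ell\theta^n$. This gives \eqref{decay}, and uniqueness of the fixed density.

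Applying \eqref{decay} to $P1-1$ shows that $P^n1$ converges in the Lipschitz norm to a fixed density in $\mathcal C_a$. Each $\hl^n1$ is $C^1$, so $\hat f$ is $C^1$.
\end{proof}

\begin{lemma}\label{modulus}
With $C_1=a^2K^3/(1-\gamma)$, we have $|\hat f'(x)-\hat f'(y)|\le C_1\omega(|x-y|)$.
\end{lemma}
\begin{proof}
By \eqref{dist}, $\sum_{|w|=k}\|v_w'\|_\infty^2\le K\gamma^k$. Differentiating $\hat f=\hl\hat f$ and iterating therefore gives
\begin{equation}\label{deriv}
\hat f'=\sum_w|v_w'|\,v_w'\;H\circ v_w,\qquad H=\sum_n|v_n'|'\,\hat f\circ v_n ,
\end{equation}
where $w$ runs over all words. We have $|H|\le DK$. Over a distance $t$, the function $H$ varies by at most $K(\omega(t)-t)+aDK^2t$, and $(v_w')^2$ by at most $at\|v_w'\|^2_\infty$. So $\hat f'$ varies by at most
$$\frac K{1-\gamma}\big(K(\omega(t)-t)+2aDK^2t\big)\le C_1\omega(t),$$
because $2D\le a$.
\end{proof}

For the uniform partition and an endpoint $z$ of $\Delta$, let $\psi^z$ be the hat function at $z$. Let $\partial\hat f(z)$ be the derivative of $\hat f$ at $z$ in the direction pointing into $\Delta$. Put
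$$\Sigma^z=\sum_{n<N}\Pm^n\psi^z,\qquad B_m=\frac h2\sum_{z\in\partial\Delta}\partial\hat f(z)\,\Sigma^z .$$
For the graded partition put $B_m=0$.

\begin{lemma}\label{split}
With $C_2=200a^2K^5/(1-\gamma)^2$, we have
$$\|e_m-B_m\|_\infty\le C_2\eps_m,\qquad\|B_m\|_\infty\le C_2(1/m+\eps_m).$$
Let $\ell_m=1$ for the uniform partition and $\ell_m=\omega(1/m)$ for the graded one. Then $r_m=Q_m\hat f-\hat f$ satisfies $m\|r_m\|_\infty+\Lip r_m\le C\ell_m$, where $C$ depends only on $\gamma$ and $D$.
\end{lemma}
\begin{proof}
Let $x\in I_i$, and let $L$ be the tangent line of $\hat f$ at $x$. All points of $I_i^*$ are within $3/m$ of $x$. By Lemma \ref{modulus}, on $I_i^*$ we have
\begin{equation}\label{taylor}
|(\hat f-L)'|\le3C_1\omega(1/m),\qquad|\hat f-L|\le9C_1\omega(1/m)/m .
\end{equation}
The midpoint of $I_j\cup I_{j+1}$ is $t_j+(h_{j+1}-h_j)/2$, so
\begin{equation}\label{affine}
Q_mL-L=\hat f'(x)\sum_{j=0}^m\frac{h_{j+1}-h_j}2\,\psi_j .
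\end{equation}
For the graded partition, the last sum is bounded by $3/m^2$, and its slope on $I_i$ is $-1/(i(m+1-i))\in[-1/m,0]$. As $\omega(1/m)\ge1/m$, \eqref{Q} and \eqref{taylor} give
$$\|r_m\|_\infty\le12C_1\omega(1/m)/m,\qquad\Lip r_m\le4C_1\omega(1/m).$$
For the uniform partition only $j=0$ and $j=m$ contribute to \eqref{affine}. Replacing $\hat f'(x)$ by its value at the relevant endpoint, we get
$$\Big\|r_m-\frac h2\sum_z\partial\hat f(z)\psi^z\Big\|_\infty\le12C_1\omega(1/m)/m .$$
In both cases $\Lip r_m\le2aK$, by \eqref{Q}. This proves the last assertion.

Since $e_m-\Pm e_m=r_m$, Lemma \ref{contract} gives $e_m=\sum_n\Pm^nr_m$. Splitting the sum at $N$,
$$\|e_m-B_m\|_\infty\le12NKC_1\frac{\omega(1/m)}m+\frac{4aK^2A}{m^3}\le50AKC_1\eps_m=C_2\eps_m .$$

It remains to bound $B_m$. By \eqref{adler} and \eqref{Q}, $V(\Pm g)\le\gamma V(g)+D\int|g|\,dx$ for Lipschitz $g$. The function $\Pm^n\psi^z$ is nonnegative with mean $1/(2m)$, and $V(\psi^z)=1$. Hence
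$$\|\Pm^n\psi^z\|_\infty\le V(\Pm^n\psi^z)+\frac1{2m}\le\gamma^n+\frac am .$$
Therefore $\|B_m\|_\infty\le\frac{aK}m\big(\frac1{1-\gamma}+\frac{Na}m\big)\le C_2(1/m+\eps_m)$.
\end{proof}

\begin{lemma}\label{count}
There is $C=C(\gamma,D)$ such that, for every $s>0$ and every interval $J\subset\Delta$, at most $C(1+\hat\lambda(J)/s)$ words satisfy $s\le\hat\lambda(Z_w)<2s$ and $Z_w\cap J\ne\emptyset$. Consequently, for $s\le1/2$, there are $O(1/s)$ words with $\hat\lambda(Z_w)\ge s$, and their measures add up to $O(\ln(1/s))$.
\end{lemma}
\begin{proof}
If the interiors of two cylinders meet, one word is a prefix of the other. Also $\hat\lambda(Z_{ww'})\le K\gamma^{|w'|}\hat\lambda(Z_w)$. So each point is interior to at most $1+\ln(2K)/\ln(1/\gamma)$ of the cylinders in question. They all lie in an interval of measure at most $\hat\lambda(J)+4s$, which proves the first claim. For the others, take $J=\Delta$ and sum over dyadic ranges.
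\end{proof}

Let $p=u_2(0)$ be the endpoint of $\Delta$ at which the $Z_n$ accumulate, and let $q\in Z_1$ be the other endpoint. From $x_n^{-\alpha}-x_{n-1}^{-\alpha}\to\alpha b$ we get $x_n\sim(\alpha bn)^{-1/\alpha}$ and $x_{n-1}-x_n\asymp x_n^{1+\alpha}$. Hence
\begin{equation}\label{tail}
|Z_n|\asymp n^{-1-1/\alpha},\qquad\tau(z)\sim\frac{|T_2'(p)(z-p)|^{-\alpha}}{\alpha b}\quad\text{as }z\to p .
\end{equation}

\begin{lemma}\label{pull}
\begin{enumerate}
\item[(i)] For every continuous density $g>0$ on $\Delta$,
$$\sup_{(0,1]}\Big|\frac{c_\tau(g)Eg}{f^*}-1\Big|\le\frac{2K^2}{\min g}\,\|g-\hat f\|_\infty .$$
\item[(ii)] $f^*(x)\asymp E1(x)\asymp x^{-\alpha}$.
\item[(iii)] Suppose that $|g|\le1$ and that $g$ is supported within distance $s$ of $p$. Then $\|\hl g\|_\infty\le Cs$, and $|Eg(x)|\le C\min(1,s/x)E1(x)$ for $x<x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The ratio in question is $s_1/s_2$, where $s_1=Eg(x)/E\hat f(x)$ and $s_2=c_\tau(\hat f)/c_\tau(g)$. Both numbers are weighted averages of $g/\hat f$; for $\alpha\ge1$, note that $s_2=1=\int g/\int\hat f$. So $|s_1-s_2|\le2K\|g-\hat f\|_\infty$ and $s_2\ge(\min g)/K$.

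(ii) Let $x\in[x_k,x_{k-1})$ with $k\ge1$, and let $y=T^kx$. Then
\begin{equation}\label{Ek}
Eg(x)=\frac1{(u_1^k)'(y)}\sum_{n>k}|v_n'(y)|\,g(v_ny).
\end{equation}
By \eqref{dist}, $\sum_{n>k}|v_n'(y)|\asymp x_{k-1}\asymp x$ and $(u_1^k)'(y)\asymp|Z_{k+1}|\asymp x^{1+\alpha}$.

(iii) The ratios $x_{n-1}/x_n$ are bounded, so the $Z_n$ which meet the support of $g$ have total length at most $Cs$. Now use \eqref{dist} and \eqref{Ek}.
\end{proof}

\begin{lemma}\label{layers}
For the uniform partition and large $m$, we have $\Sigma^p=\psi^p+O(Nh)$. If $T_2$ is decreasing, then $\Sigma^q=\psi^q+\Pm\psi^q+O(Nh)$, and $\Pm\psi^q$ is supported within $Ch$ of $p$. If $T_2$ is increasing, then
$$0\le\Sigma^q(x)\le\frac{Ch}{h+|x-q|}+CNh .$$
\end{lemma}
\begin{proof}
Lemmas \ref{pull}(iii) and \ref{contract} give $\|\Pm^n\psi^p\|_\infty\le Ch$ for all $n\ge1$. Note that $Q_m$ enlarges a support by at most $2h$. If $T_2$ is decreasing, then $T_2(q)=p$. So $\Pm\psi^q$ is supported within $Ch$ of $p$, and its further iterates are $O(h)$.

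Let $T_2$ be increasing, so that $q=1$ is fixed. Suppose that $\Pm^n\psi^q$ is bounded by $M_n$ and supported in $[1-s_n,1]$, with $s_n<|Z_1|$. Let $\lambda_n$ and $\Lambda_n$ be the minimum and maximum of $T_2'$ on this interval. Only the branch $v_1$ contributes to the next step. Thus, starting from $M_0=1$ and $s_0=h$, we may take
$$M_{n+1}=M_n/\lambda_n,\qquad s_{n+1}=\Lambda_ns_n+2h .$$
Stop at the first $n_*$ with $s_{n_*}\ge|Z_1|$. For $n<n_*$ we have $s_{n+1}\ge\beta s_n$ and
$$M_{n+1}s_{n+1}\le M_ns_n(1+Cs_n+2h/s_n).$$
The sums of $s_n$ and of $h/s_n$ over $n<n_*$ are bounded. So $M_n\le Ch/s_n$ for $n\le n_*$, and by Lemma \ref{contract} all iterates with $n\ge n_*$ are $O(h)$. An earlier iterate contributes at $x$ only if $s_n\ge\max(h,1-x)$. Summing the geometric series finishes the proof.
\end{proof}

\begin{lemma}\label{smooth}
The first three assumptions of subsection \ref{non}, together with \eqref{reg}, imply the distortion bound and $\omega=O(\Omega)$.
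\end{lemma}
\begin{proof}
The chain rule gives
$$\frac{v_n''}{v_n'}=-\sum_{j=1}^{n-1}\Big(\frac{T_1''}{T_1'}\circ u_1^j\Big)(u_1^j)'-\Big(\frac{T_2''}{T_2'}\circ v_n\Big)v_n' .$$
The function $T_1''=O(x^{\alpha-1})$ is integrable, and the intervals $u_1^j\Delta$ have disjoint interiors. So the oscillation of $\ln(u_1^j)'$ on $\Delta$ is bounded uniformly in $j$, and $(u_1^j)'\asymp x_j^{1+\alpha}$. The $j$-th term above is therefore $O(x_j^{2\alpha})=O(j^{-2})$. This proves the distortion bound. It also shows that $\ln(u_1^j)'$ and $\ln u_1^j$ are Lipschitz on $\Delta$, uniformly in $j$.

With $y=u_1^j(x)$, the $j$-th term is the product of $y^{1-\alpha}T_1''(y)$ and a positive function of size $O(j^{-2})$ whose logarithm is uniformly Lipschitz. By \eqref{reg}, and since $t=O(\Omega(t))$ for $t\le1$, this term has modulus of continuity $O(j^{-2}\Omega)$. The last term has modulus $O(\Omega)$. Hence $v_n''$ has modulus $O(|Z_n|\,\Omega)$, and we sum over $n$.
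\end{proof}

\subsection{Upper bounds and asymptotics}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{pull}(i) and \ref{contract}, the relative error is at most $2K^3\|e_m\|_\infty$. By Lemma \ref{split}, $\|e_m\|_\infty$ is at most $2C_2(1/m+\eps_m)$ for the uniform partition, and at most $C_2\eps_m$ for the graded one. Finally, $4K^3C_2=C^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Since $Nh^2=O(\eps_m)$, Lemmas \ref{split} and \ref{layers} give
\begin{equation}\label{three}
e_m=h\,g^p+h\,g^q+O(\eps_m).
\end{equation}
Here $g^p$ is bounded and supported within $Ch$ of $p$, and $|g^q(z)|\le Ch/(h+|z-q|)$. If $T_2$ is increasing, then $p=x_0$ and $g^p=\frac12\hat f'(x_0)\psi_0$.

(a) We have
$$\frac{f_m}{f^*}=(1+\kappa_m)\Big(1+\frac{Ee_m}{E\hat f}\Big).$$
On $\Delta$, \eqref{three} gives $Ee_m/E\hat f=O(h^2/(h+d(x))+\eps_m)$. For $x<x_0$, formula \eqref{Ek} involves only the $Z_n$ with $n\ge2$, where $g^q=O(h)$. By Lemma \ref{pull}(iii), the term $hg^p$ contributes $O(h\min(1,h/x))$. So the same bound holds for $x<x_0$.

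If $\alpha<1$, then $\kappa_m=-c_\tau(\hat f_m)\int\tau e_m\,dx$. The function $\tau$ is integrable and equals $1$ near $q$, so $h\int\tau|g^q|\,dx=O(h^2\ln m)$. Hence
\begin{equation}\label{kappam}
\kappa_m=-c_\tau(\hat f_m)\,h\int_\Delta\tau g^p\,dx+O(\eps_m).
\end{equation}
By \eqref{tail}, the integral is $O(h^{1-\alpha})$.

(b) By \eqref{tail},
$$\int_\Delta\tau\psi_0\,dx\sim\frac{1}{\alpha b\,T_2'(x_0)^\alpha}\int_0^hs^{-\alpha}\Big(1-\frac sh\Big)ds=\frac{h^{1-\alpha}}{\alpha(1-\alpha)(2-\alpha)\,b\,T_2'(x_0)^\alpha}.$$
Also $c_\tau(\hat f_m)\hat f'(x_0)\to(f^*)'(x_0)$. So \eqref{kappam} gives $m^{2-\alpha}\kappa_m\to\kappa$, and (a) completes the proof.

(c) Now $\eps_m$ and $\kappa_m$ are $o(1/m)$. If both derivatives vanish, then $B_m=0$, and Lemmas \ref{split} and \ref{pull}(i) apply. If $\hat f'(q)\ne0$, we use $\Sigma^q(q)\ge1$ and $\Sigma^p(q)=O(Nh)$ to get $|e_m(q)|\ge\frac h2|\hat f'(q)|-o(h)$. If $\hat f'(q)=0$ and $\hat f'(p)\ne0$, then $|e_m(p)|\ge\frac h2|\hat f'(p)|-o(h)$ in the same way.
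\end{proof}

\begin{proof}[Proof of Corollary \ref{colsv}]
Here $\omega(t)=O(t)$. Each $v_n$ is increasing and concave, and $v_2''<0$. So \eqref{deriv} gives $\hat f'<0$ on $\Delta$. The first assertion follows from Corollary \ref{co1} and Theorem \ref{point}(c), and the last from Theorem \ref{point}(b). By \eqref{Ek} and \eqref{three},
$$\lim_{x\to0}\frac{f_m(x)}{f^*(x)}=(1+\kappa_m)\frac{\hat f_m(p)}{\hat f(p)}=1+\frac{h\hat f'(p)}{2\hat f(p)}+o(h).$$
This differs from $1$ for large $m$, which gives the second assertion.
\end{proof}

Formula \eqref{sharp} is a defect correction in the usual sense of numerical analysis. The point of the next proof is that the Neumann series is truncated by the size of the cylinders, rather than by the length of the words.

\begin{proof}[Proof of Theorem \ref{corrected}]
All constants in this proof are computable from $\gamma$ and $D$. Lemma \ref{count} gives $\#\mathcal H_m=O(m)$. From $e_m=\sum_n\Pm^nr_m$, Lemma \ref{split} and \eqref{decay}, we get $\Lip e_m=O(\ell_m)$, and then $\Lip\hl e_m=O(\ell_m)$. The residual $r=\hat f_m-\hl\hat f_m$ can be written as
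$$r=e_m-\hl e_m=r_m+(Q_m-I)\hl e_m .$$
Since $\|Q_mg-g\|_\infty\le3(\Lip g)/m$, we obtain $\Lip r=O(\ell_m)$ and $\|r\|_\infty=O(\ell_m/m)$.

The finite set $\mathcal H_m$ contains the prefixes of its elements. Let $\mathcal H_m'$ consist of the words $wn\notin\mathcal H_m$ with $w\in\mathcal H_m$ and $n\ge1$. Their cylinders have disjoint interiors and measure less than $1/m$. Because $\hl\hl_w=\sum_n\hl_{wn}$, the sum in \eqref{sharp} telescopes:
$$g_m-\hl g_m=\sum_{w\in\mathcal H_m'}\hl_wr .$$
By \eqref{dist}, the Lipschitz constant of the right side is at most
$$\sum_{w\in\mathcal H_m'}\big(\|v_w'\|_\infty^2\Lip r+\|v_w''\|_\infty\|r\|_\infty\big)\le\frac{K^2}m\Lip r+aK\|r\|_\infty=O(\ell_m/m).$$
Apply Lemma \ref{contract} to the mean zero function $g_m-\hat f\int g_m\,d\hat\lambda$. It shows that this function is $O(\ell_m/m)$ uniformly. By Lemma \ref{count}, $\int g_m\,d\hat\lambda=1+O(\|r\|_\infty\ln m)=1+O(\ln m/m)$. Hence $\|\hat f_m^\sharp-\hat f\|_\infty=O(\ell_m/m)$ and $\hat f_m^\sharp\ge1/(2K)$ for large $m$. Lemma \ref{pull}(i) concludes the proof.
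\end{proof}

\subsection{The lower bound}
We combine two classical devices. The first, from information-based complexity \cite{TWW}, is to exhibit two maps which the scheme cannot tell apart. The second is a gliding hump construction.

For $y\in\Delta$, define a positive measure $\nu_y$ of mass $N$ by
$$\int g\,d\nu_y=\frac1{\hat f(y)}\sum_{n<N}\hl^n(\hat fg)(y).$$
If $|w|<N$, it has an atom of mass at least $K^{-3}\hat\lambda(Z_w)$ at $v_w(y)$. Let $\mu_i$ be the mass of the largest atom of $\nu_y$ in $I_i$.

\begin{lemma}\label{atoms}
There are $c>0$ and $\eta\in(0,|\Delta|)$, depending only on $\gamma$, $D$ and the intervals $Z_n$, with the following property. Let $y\in\Delta$, and let $U$ be a finite union of intervals of total length at most $\eta$. For all large $m$ there is a set $\mathcal I$ of $O(\sqrt m)$ indices such that $I_i^*\cap U=\emptyset$ and $\mu_i>0$ for $i\in\mathcal I$, and
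$$\sum_{i\in\mathcal I}\mu_i\ge c\ln m .$$
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the set of words with $|w|<N$ and $\hat\lambda(Z_w)\ge m^{-1/2}$. By Lemma \ref{count}, it has $O(\sqrt m)$ elements. Let $F=\ln(K/\hat\lambda(Z_n))$ on $Z_n$. By \eqref{tail}, $\Gamma=K\int F\,d\hat\lambda$ is finite, and $\Gamma\ge1$. By \eqref{dist}, $-\ln\hat\lambda(Z_w)\le\sum_{j<|w|}F\circ\hat T^j$ almost everywhere on $Z_w$. Since $\hl^j1\le K$, it follows that
$$-\sum_{|w|=n}\hat\lambda(Z_w)\ln\hat\lambda(Z_w)\le n\Gamma .$$
Let $n\le\ln m/(4\Gamma)$. By Markov's inequality, the cylinders of the words of length $n$ in $\mathcal W$ have total measure at least $1/2$. Thus $\sum_{w\in\mathcal W}\hat\lambda(Z_w)\ge\ln m/(8\Gamma)$.

Consider the words $w\in\mathcal W$ with $v_w(y)\in I_i$. By Lemma \ref{count}, each dyadic range contains boundedly many of their measures $\hat\lambda(Z_w)$. So the sum of these measures is at most a constant times the largest, and hence at most $C\mu_i$. Therefore the cells containing some $v_w(y)$, $w\in\mathcal W$, satisfy $\sum\mu_i\ge2c\ln m$ for some $c>0$.

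Now discard the cells with $I_i^*\cap U\ne\emptyset$. Fix a Lipschitz function $g\ge0$ which equals $1$ near $\overline U$ and has $\int g\,dx\le2\eta$. For large $m$, the discarded $\mu_i$ add up to at most $2\int g\,d\nu_y$. By \eqref{decay}, this is at most $4K\eta N/|\Delta|+O(1)$. If $\eta$ is small enough, it is less than $c\ln m$ for large $m$.
\end{proof}

\begin{lemma}\label{test}
For each $s>0$ there is $s'>0$ with the following property. Let $\nu$ be a positive measure on $[-\frac12,\frac32]$ of mass at most $1$, with an atom of mass at least $s$ in $[0,1]$. Then there is $\chi\in C_c^\infty(-\frac12,\frac32)$ with
$$\chi(0)=\chi(1)=0,\qquad\max_{j\le3}\|\chi^{(j)}\|_\infty\le1,\qquad\int\chi'\,d\nu\ge s' .$$
\end{lemma}
\begin{proof}
Otherwise a weak-$*$ limit of counterexamples is a measure $\nu$ with an atom at some $z\in[0,1]$, such that $\int\chi'd\nu=0$ for all $\chi\in C_c^\infty(-\frac12,\frac32)$ vanishing at $0$ and $1$. Take $\chi_k(t)=(t-z)\zeta(k(t-z))$, where $\zeta$ is a smooth bump function with $\zeta(0)=1$. For large $k$ these functions are admissible. Their derivatives are uniformly bounded and converge pointwise to the indicator of $\{z\}$. So $\nu(\{z\})=0$, a contradiction.
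\end{proof}

Let $S$ and $\Omega$ be as in Theorem \ref{lower}. Increase the constants $\gamma$ and $D$ of $S$ slightly, and take the corresponding $c$ and $\eta$ from Lemma \ref{atoms}. Let $U_0$ be the union of the two intervals of length $\eta/4$ at the ends of $\Delta$. Let $\mathcal F$ be the set of $\phi\in C^2[0,1]$ which vanish on $[0,x_0]\cup U_0$ and have $\|\phi\|_{C^2}:=\max_{j\le2}\|\phi^{(j)}\|_\infty<\rho_0$. For $\phi\in\mathcal F$ put
$$T_\phi=(\id+\phi)^{-1}\circ S .$$
The induced inverse branches of $T_\phi$ are $v_n\circ(\id+\phi)$, where $v_n$ are those of $S$. The objects $Z_n$, $\tau$ and $E$ do not depend on $\phi$. The left branch changes only on a fixed compact subset of $(0,x_0)$. So, if $\rho_0$ is small, all the maps $T_\phi$ are as in subsection \ref{non}, with the common constants $\gamma$ and $D$.

\begin{lemma}\label{hump}
For each $x\in(0,1]$ there is $c_x>0$ with the following property. Let $U\supset U_0$ be a finite union of intervals of total length at most $\eta$, and let $\phi_0\in\mathcal F$ be supported in $U$. For all large $m$ there is a $C^\infty$ function $\phi$, possibly zero, such that:
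\begin{enumerate}
\item[(i)] $\phi$ is supported in $O(\sqrt m)$ of the intervals $I_i^*$, all disjoint from $U$;
\item[(ii)] $\|\phi^{(j)}\|_\infty\le m^{j-2}\,\Omega(1/m)$ for $0\le j\le3$;
\item[(iii)] the map $T_{\phi_0+\phi}$ satisfies $|f_m(x)-f^*(x)|\ge c_x\,\Omega(1/m)\ln m/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $\hl$, $\hat f$ and $\nu_y$ refer to $T_{\phi_0}$. Put $\delta=\Omega(1/m)/m$. By concavity, $\delta\ge\Omega(1)m^{-2}$.

\emph{Step 1: the perturbation.} Define a positive measure $\nu$ of mass $N$ on $\Delta$ by
$$\int g\,d\nu=\frac1{E\hat f(x)}\sum_{n<N}E\hl^n(\hat fg)(x).$$
Then $\nu\ge\xi\nu_y$. Here $y=x$ and $\xi=1$ if $x\in\Delta$. If $x<x_0$, the first term of \eqref{E} allows us to take $y=u_2(x)$ and $\xi=|u_2'(x)|/(K^2E1(x))$.

Take $\mathcal I$ from Lemma \ref{atoms}, and let $M=32A/c$. Discard the indices with $\nu(I_i^*)>M\mu_i$. Their $\mu_i$ add up to at most $4N/M\le\frac c2\ln m$. Of the remaining indices, keep the residue class modulo $4$ with the largest sum. The corresponding $I_i^*$ are disjoint, and $\sum\mu_i\ge\frac c8\ln m$.

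For each index kept, both neighbours of $I_i$ have length at least $h_i/2$, by \eqref{mesh}. Also $h_i\ge\eta/(4m)$, because $I_i$ misses $U_0$ and the cell lengths do not decrease towards the middle of $\Delta$. Rescale $I_i$ to $[0,1]$, and apply Lemma \ref{test}, with $s=\xi/M$, to the restriction of $\nu/(M\mu_i)$ to $[-\frac12,\frac32]$. This gives a function $\chi_i$. Set
$$\phi(z)=\Big(\frac\eta4\Big)^2\delta\sum_ih_i\,\chi_i\Big(\frac{z-t_{i-1}}{h_i}\Big).$$
Then (i) and (ii) hold, $\phi$ vanishes at every node, and
\begin{equation}\label{gain}
\int\phi'\,d\nu\ge(\eta/4)^2\delta\,s'M\sum\mu_i\ge c'\delta\ln m ,
\end{equation}
where $c'>0$ does not depend on $m$, $U$ or $\phi_0$.

\emph{Step 2: the approximate density does not change.} Let $\Phi=\id+\phi$. For large $m$ we have $\phi_0+\phi\in\mathcal F$. Since the supports are disjoint, $\id+\phi_0+\phi=(\id+\phi_0)\circ\Phi$. So the induced transfer operator of $T_{\phi_0+\phi}$ is
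$$\tilde{\mathcal L}g=\Phi'\cdot(\hl g)\circ\Phi .$$
As $\Phi$ maps each cell onto itself, $Q_m\tilde{\mathcal L}=Q_m\hl$. Hence $T_{\phi_0}$ and $T_{\phi_0+\phi}$ have the same $f_m$.

\emph{Step 3: the true density changes.} Let $\tilde f$ be the fixed density of $\tilde{\mathcal L}$, and put $G=\hl\tilde f$ and $r=\tilde f-G=\Phi'\cdot G\circ\Phi-G$. Then $r$ has mean zero, $\Lip r\le2aK$, and $r$ vanishes outside the support of $\phi$. Moreover $r=G\phi'+O(\delta/m)$. By Lemma \ref{contract},
$$\tilde f-\hat f=\sum_{n<N}\hl^nr+O(m^{-3}).$$
Thus $\|\tilde f-\hat f\|_\infty=O(\delta\ln m)$, and $\|\tilde f-\hat f\|_{L^1}=o(\delta)$ by (i). The first bound gives $G=\hat f+O(\delta\ln m)$, so $r=\hat f\phi'+O(\delta\ln m/m)$. Therefore
$$\frac{E\tilde f(x)}{E\hat f(x)}=1+\int\phi'\,d\nu+o(\delta).$$
If $\alpha<1$, then $\tau$ is integrable, while $(\tilde f-\hat f)/(\delta\ln m)$ is bounded and tends to $0$ in $L^1$. Hence $c_\tau(\tilde f)/c_\tau(\hat f)=1+o(\delta\ln m)$. This is trivially true for $\alpha\ge1$.

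The value $f^*(x)$ has a positive lower bound over $\mathcal F$. By \eqref{gain}, for large $m$ the true densities of the two maps differ at $x$ by at least $2c_x\delta\ln m$, with $c_x>0$ independent of $U$ and $\phi_0$. By Step 2, one of the two maps satisfies the inequality in (iii). If it is $T_{\phi_0}$, replace $\phi$ by $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For fixed $m$ and $x$, the numbers $f_m(x)$ and $f^*(x)$ depend continuously on $\phi\in\mathcal F$. Indeed, let $P_\phi$ be the operator $\hl$ or $\Pm$ of $T_\phi$, with fixed density $g_\phi$. As $\phi\to\phi_0$ in $C^2$, the function $r=g_{\phi_0}-P_\phi g_{\phi_0}$ tends to $0$ uniformly, with bounded Lipschitz constant. By Lemma \ref{contract}, $g_{\phi_0}-g_\phi=\sum_nP_\phi^nr$ tends to $0$ uniformly.

List $X$ as $z_1,z_2,\dots$, with each point occurring infinitely often. We choose $m_k$, $\phi_k$ and $\rho_k$ inductively. At step $k$, apply Lemma \ref{hump} with $x=z_k$ and $\phi_0=\phi_1+\dots+\phi_{k-1}$. Take for $U$ the union of $U_0$ and the intervals used at the earlier steps. Choose $m=m_k>m_{k-1}$ so large that the new intervals have total length at most $2^{-k-1}\eta$, and that the resulting function $\phi_k$ satisfies
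$$\|\phi_k\|_{C^2}\le2^{-k-1}\min_{0\le j<k}\rho_j .$$
By continuity, choose $\rho_k>0$ such that (iii), at $z_k$ and $m_k$ and with half the constant, holds for all elements of $\mathcal F$ within $\rho_k$ of $\phi_1+\dots+\phi_k$.

The sum $\phi=\sum_k\phi_k$ lies in $\mathcal F$, and $T=T_\phi$ satisfies
$$|f_{m_k}(z_k)-f^*(z_k)|\ge\tfrac12c_{z_k}\,\Omega(1/m_k)\ln m_k/m_k\qquad\text{for all }k .$$
It remains to bound $\omega$. By (ii) and concavity,
$$|\phi_k''(x)-\phi_k''(y)|\le\Omega(1/m_k)\min(2,m_k|x-y|)\le2\Omega(|x-y|).$$
The supports are disjoint, so $\phi''$ has modulus of continuity at most $4\Omega$. With $\Phi=\id+\phi$, the identity $(v_n\circ\Phi)''=(v_n''\circ\Phi)(\Phi')^2+(v_n'\circ\Phi)\Phi''$ now shows that $T$ has $\omega=O(\Omega)$. Finally, $\rho_0$ may be taken as small as we wish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{colog}]
Taking a least concave majorant, choose a modulus with $\Omega(1/m)\ge\sqrt{s_m}$ for all $m$. Apply Theorem \ref{lower} to the smooth map $S$ with left branch $t+t^{1+\alpha}(1+t)$ and affine right branch. Write the resulting left branch as $t+t^{1+\alpha}(1+\delta_0(t))$. Then $\delta_0(t)=t$ near $0$, and $\delta_0$ is $C^1$-close to $t$ elsewhere. So $\delta_0'>0$, as required in \cite{BBD}.
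\end{proof}

\section{Algorithm and feasibility}\label{algo}
Let $x^*\in(0,1]$ and $R\in(0,1)$. The following steps give $f^*(x^*)$ with relative error at most $R$. Put $s=R/10$.

\subsection{Algorithm and output}
\begin{enumerate}
\item Compute $\gamma$, $D$ and an upper bound for $\omega$.
\item Choose $m\ge m_0$ with $C^*\eps_m\le s$, and take the graded partition.
\item Compute a function $g$ with $|g/\hat f_m-1|\le s$ on $\Delta$.
\item Evaluate $Eg(x^*)$ and, if $\alpha<1$, the sum $\sum_nn\int_{Z_n}g\,dx$. Truncate each series so that at most a fraction $s$ of it is lost.
\item Output the first number divided by the second if $\alpha<1$, and the first number if $\alpha\ge1$.
\end{enumerate}
By Theorem \ref{main} and positivity, the output divided by $f^*(x^*)$ lies between $(1-s)^3/(1+s)$ and $(1+s)^2/(1-s)^2$. Both numbers are within $R$ of $1$.

\subsection{Feasibility}
\begin{itemize}
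\item In (1), the bound $\omega(t)\le t+2DK$ is always available. Under \eqref{reg}, the proof of Lemma \ref{smooth} gives a better one.
\item In (2), $m$ does not depend on $x^*$. For smooth maps $m$ is of order $\sqrt{R^{-1}\ln R^{-1}}$ as $R\to0$. To reach the same relative accuracy from \eqref{old}, one needs $m/\ln m$ of order $1/(Rx^*)$.
\item For (3), Lemma \ref{contract} gives $\|\Pm^n1-\hat f_m\|_\infty\le2aK^2\theta^n$. So the number of iterations does not depend on $m$.
\item In (4) all terms are positive. By \eqref{dist} and \eqref{Ek}, the tails are controlled by those of $\sum|Z_n|$ and $\sum n|Z_n|$.
\item The constant $C^*$ is a crude a priori bound, and we have not implemented the algorithm. In practice one would replace \eqref{decay} by computed mixing rates, as in \cite{GN,GMNP}.
\end{itemize}

\end{document}
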